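# Generic Regularity of the Free Boundary for Infinite-Dimensional Optimal Stopping and Its Sharp Sobolev Threshold

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove an infinite-dimensional version of Schaeffer's conjecture on the generic regularity of free boundaries. The state is an Ornstein–Uhlenbeck process in a Hilbert space, such as the stochastic heat equation in any space dimension with diagonal, nondegenerate, trace-class noise. The running reward is the squared norm plus a possibly nonconvex term of lower order. For an open and dense set of rewards, even in the $C^\infty$ topology, the whole stopping boundary is a Lipschitz hypersurface with no singular point in $\mathrm{Dom}((-A)^{1/4})$. On this space, which carries the process at all positive times, the boundary is $C^1$ and a second-order smooth fit holds. For a residual set of rewards the same is true at all horizons outside a set of Hausdorff dimension zero. The exponent $1/4$ is sharp: at rougher states the boundary has corners that persist under perturbation. No smoothing property of the transition semigroup is assumed.

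**Keywords**: optimal stopping, obstacle problem, infinite-dimensional analysis, generic regularity, Gittins index, hypercontractivity.

**AMS classification**: 60G40, 35R35, 35R15, 60H15.

## 1. Introduction

Bolli and Ferrari [BF] prove that the value function of a stopping problem in a Hilbert space is locally $C^{1,\beta}$ when the transition semigroup is sufficiently smoothing. They also show that it is optimal to stop on first entering the contact set. This leaves open what the boundary of that set looks like. Already in $\mathbb R^n$, a $C^{1,1}$ value function can have a free boundary with cusps and other singular points. Schaeffer [Sc] conjectured that such points are absent for generic data.

This paper contains two results. The first proves the analogue of Schaeffer's conjecture for a class of infinite-dimensional problems, on all states with a quarter of a power of $A$ of regularity. The second shows that it fails, for an open set of data, below that threshold.

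**The Framework.** In a separable Hilbert space $H$, consider
$$dX_s=AX_s\,ds+Q^{1/2}dW_s,\qquad X_0=x,$$
where $A$ and $Q$ are diagonal in a common basis and $Q$ is injective and of trace class. With $T$ denoting the time to maturity, let
$$u(T,x)=\sup_{0\le\tau\le T}\mathbb E\int_0^\tau e^{-\rho s}g(X_s)\,ds,\qquad g(x)=|x|^2+k(x).\tag{1.1}$$
Here $k$ is smooth for a weaker norm and has no sign, monotonicity or convexity. The stopping set and the free boundary are
$$S_T=\{x:u(T,x)=0\},\qquad \Gamma_T=\partial S_T.$$
The dynamics include the heat equation treated in [BF]. Minimization problems with the square-norm obstacle considered there reduce to (1.1) on the energy space (Section 7).

**Literature Overview.** In Hilbert spaces, the value function has been characterized by viscosity solutions [GS], variational methods [BM, CD] and reflected backward equations [FMT]. Regularity of the solution is studied in [ST, FFRR, BF]. We are not aware of an earlier theorem that excludes singular free boundary points for nonconvex data in this setting. For the Bernoulli problem in Hilbert space, Pellegrino and Teixeira [PT] construct free boundaries with no $C^1$ piece.

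In finite dimensions, Caffarelli [Ca] proved that the free boundary is $C^1$ near regular points, which are the points with a half-space blow-up. Probabilistic Lipschitz estimates under structural conditions are given in [DS]. Schaeffer's conjecture for the Laplacian was proved by Monneau [Mo] in the plane and by Figalli, Ros-Oton and Serra [FRS] in dimensions three and four. Recent preprints treat dimensions five [Ki] and six [Hu]. These works use monotone one-parameter families and dimension estimates for the singular set. In a Hilbert space even Sard's theorem fails [Ku], unless some Fredholm structure is present [Sm]. In (1.1) that structure comes from the term $|x|^2$.

**Methods and Results.** Let $H_\alpha=\mathrm{Dom}((-A)^\alpha)$. Theorem 5.3 shows that, for each horizon and for an open dense set of $k$:

- $\Gamma_T$ is a Lipschitz hypersurface of $H$;
- $\Gamma_T\cap H_{1/4}$ is a $C^1$ hypersurface of $H_{1/4}$;
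- at every $x\in\Gamma_T\cap H_{1/4}$, with $\nu$ the outer unit normal of $S_T$, one has $g(x)<0$ and
$$u(T-s,X_s)=\frac{|g(x)|}{\langle Q\nu,\nu\rangle}\big(\langle\nu,X_s-e^{sA}x\rangle^+\big)^2+o(s)\quad\text{in }L^2(\mathbb P)\text{ as }s\downarrow0.\tag{1.2}$$

Thus every boundary point that the process can reach at a positive time is regular in Caffarelli's sense. Theorem 6.1 shows that, for the heat equation, these same boundaries have corners in $H_\alpha$ for every $\alpha<1/4$ whenever they are nonempty.

We write $S_T$ as a sublevel set of the Gittins index [Gi, BE], which is semiconvex. Semiconcavity is also the basis of the smooth-fit result in [FFRR]. The critical points of the index form a compact set, which gives openness (Section 2). Noncritical points are regular (Section 3). For this we follow a projection on quadratic polynomials across scales, an idea used in [ALS].

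For density it suffices to treat $k$ depending on finitely many coordinates, although $u$ still depends on all of them. The central step is that the process started at a critical point is unlikely to meet the stopping set at any given small scale (Section 4). We prove this by replacing one convex mode with a three-dimensional Bessel process and applying reverse hypercontractivity. It follows that $n+1$ perturbation parameters are a Lipschitz function of the $n$ coordinates of the critical point, so almost no parameter has such a point (Section 5). Perturbing by modes that grow towards a singularity is familiar from geometric flows; see, for instance, [DHS].

The convex high modes are essential, so the theorem does not imply the finite-dimensional conjecture. We do not treat nonlinear drifts or regularity of the boundary beyond $C^1$.

## 2. Abstract Framework

This section fixes the class of problems, recalls the Gaussian inequalities that we need, and introduces the index.

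### 2.1 Functional Setting and Dynamics

**Assumption 2.1 (Diagonal Dynamics).** $H$ has an orthonormal basis $(e_i)_{i\ge1}$ with $Ae_i=-\lambda_ie_i$ and $Qe_i=q_ie_i$, where
$$0<\lambda_1\le\lambda_2\le\dots\to\infty,\qquad q_i>0,\qquad \sum_iq_i<\infty.$$

This assumption is in force throughout. We write
$$X^x_s=e^{sA}x+N_s,\qquad N_s=\int_0^se^{(s-t)A}Q^{1/2}dW_t.$$
Stopping times refer to the augmented filtration $(\mathcal F_s)$ of the cylindrical Wiener process $W$. Put
$$|x|_\alpha^2=\sum_i\lambda_i^{2\alpha}x_i^2,\qquad |x|_\pm=|x|_{\pm1/4}.$$
The projection on the first $n$ modes is $P_n$, and $P_nH$ is identified with $\mathbb R^n$.

The discount rate is $\rho\ge0$. A *horizon* is a number $T\in(0,\infty)$, or $T=\infty$ when $\rho>0$. The letter $J$ denotes a compact interval of finite horizons or a single horizon. We set $\infty-s=\infty$ and $|\infty-\infty|=0$.

**Definition 2.2 (Space of Rewards).** A function $k$ is *cylindrical* if $k=k\circ P_n$ for some $n$, and $k$ is smooth with bounded derivatives of every order $\ge1$. Fix $2\le m\le\infty$. We let $\mathcal K^m$ be the closure of the cylindrical functions in $C^m(H)$ for the seminorms $[k]_0=|k(0)|$ and
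$$[k]_j=\sup_{x\in H}\ \sup_{|v_1|_-,\dots,|v_j|_-\le1}\frac{|D^jk(x)[v_1,\dots,v_j]|}{(1+|x|)^{1/2}},\qquad 1\le j\le m,\ j<\infty.$$

This is a Banach space, or a Fréchet space if $m=\infty$. Examples are given in Section 7.

**Definition 2.3 (Regular Free Boundary).** $\Gamma_T$ is *regular* if the following hold.

1. Near each point of $\Gamma_T$, the set $S_T$ is the subgraph of a Lipschitz function on a closed hyperplane.
2. This function is Fréchet differentiable at every point corresponding to $\Gamma_T\cap H_{1/4}$. The normal $\nu$ is norm continuous on $\Gamma_T\cap H_{1/4}$, and this set is a $C^1$ hypersurface of $H_{1/4}$.
3. At every $x\in\Gamma_T\cap H_{1/4}$ we have $g(x)<0$, $\mathbb P(X^x_s\in S_{T-s})\to1/2$ as $s\downarrow0$, and (1.2).

### 2.2 Gaussian Estimates

Write $\|V\|_p=(\mathbb E|V|^p)^{1/p}$ for every $p>0$. The maximal inequality for contraction semigroups [HS] gives, for bounded stopping times $\tau$,
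$$\mathbb E\sup_{s\le\tau}|N_s|^p\le C_p\,\mathbb E\tau^{p/2},\qquad p\ge2.\tag{2.1}$$

For $s<t$, the $i$-th coordinates of $N_s$ and $N_t$ have correlation
$$\varrho_i=\Big(\frac{e^{2\lambda_is}-1}{e^{2\lambda_it}-1}\Big)^{1/2}\in\Big[e^{-\lambda_it}\sqrt{s/t},\ \sqrt{s/t}\Big].\tag{2.2}$$
By Mehler's formula, conditioning on $N_s$ sends the normalized Hermite polynomial of $N_t$ with multi-index $(j_i)$ to $\prod_i\varrho_i^{j_i}$ times the corresponding polynomial of $N_s$. The same holds with $N_s$ and $N_t$ exchanged. For functions of $N_s$, we denote by $\Pi_{\le j}$ and $\Pi_{\ge j}$ the projections on the Wiener chaoses of the indicated orders.

**Lemma 2.4 (Dimension-Free Inequalities).**

1. Conditional expectation is a contraction from $L^2(\sigma(N_{2s}))$ to $L^3(\sigma(N_s))$, and from $L^2(\sigma(N_s))$ to $L^3(\sigma(N_{2s}))$.
2. If $V$ is a function of $N_s$ and $V'$ a function of $N_{4s}$, then $\|VV'\|_{4/3}\le\|V\|_2\|V'\|_2$.
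3. If $V\ge0$ depends on $(N_t)_{t\le s}$ and $V'\ge0$ on $(N_t)_{t\ge2s}$, then $\|VV'\|_\delta\ge\|V\|_{\delta/4}\|V'\|_{\delta/4}$ for all $\delta>0$.
4. If $V=\Pi_{\le2}V\ne0$, then $\mathbb P(|V|\le\varepsilon\|V\|_2)\le C\sqrt\varepsilon$ with an absolute constant $C$.

*Proof.* Consider nonnegative functions $V,V'$ of two Gaussian variables with correlation $\varrho$, where $\varrho^2\le(p-1)(q-1)$. Then $\mathbb E[VV']\le\|V\|_p\|V'\|_q$ if $p,q>1$ [Ne], and the reverse inequality holds if $0<p,q<1$ [Bo, MORSS]. Both statements tensorize.

For 1, take $(p,q)=(2,3/2)$. For 2, take $p=q=3/2$ and apply the inequality to $|V|^{4/3}$ and $|V'|^{4/3}$. For 3, take $p=q=1/4$, apply it to $\mathbb E[V^\delta|N_s]$ and $\mathbb E[V'^\delta|N_{2s}]$, and use the Markov property and Jensen's inequality. Item 4 is the Carbery–Wright inequality [CW]. ∎

### 2.3 The Index

Let $\mathcal T_T$ be the set of stopping times $\tau\le T$ that are not almost surely zero. For $\tau\in\mathcal T_T$ and a process $Z$, set
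$$D_\tau=\mathbb E\int_0^\tau e^{-\rho s}ds,\qquad \mu_\tau[Z_s]=\frac1{D_\tau}\mathbb E\int_0^\tau e^{-\rho s}Z_s\,ds,\qquad M_\tau(a)=\mu_\tau[e^{-as}].$$
Thus $\mu_\tau$ is a probability measure on times and paths. Define
$$F_\tau(x)=\mu_\tau[g(X^x_s)],\qquad G(T,x)=\sup_{\tau\in\mathcal T_T}F_\tau(x).$$
Then $S_T=\{G(T,\cdot)\le0\}$. Short deterministic times show that $G\ge g$.

**Lemma 2.5 (Uniform Bounds on Averages).** Uniformly in $T\in J$ and $\tau\in\mathcal T_T$:

1. $aM_\tau(a)$ is nondecreasing in $a$, and $M_\tau(a)\ge c(a,J)>0$.
2. $\mu_\tau[e^{-as}|N_s|_+^2]\le CM_\tau(a)$ for all $a\ge0$, and $\mu_\tau[|N_s|^4]\le C$.
3. $\mathbb E[|N_t|^p;\tau>t]\le C_pt^{p/2-1}D_\tau$ for $p\ge2$ and $t$ in a bounded interval.

*Proof.* The time marginal of $\mu_\tau$ has a nonincreasing density, which gives the monotonicity in 1. Chebyshev's integral inequality gives
$$M_\tau(a)\ge\int_0^Te^{-(a+\rho)s}ds\Big/\int_0^Te^{-\rho s}ds.$$

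Apply Itô's formula to $e^{-(a+\rho)s}N_{s,i}^2$ up to $\tau$ and drop the terminal term. This yields $2\lambda_i\mu_\tau[e^{-as}N_{s,i}^2]\le q_iM_\tau(a)$, and we sum over $i$. In the same way, $4\lambda_1\mu_\tau[|N_s|^4]\le6\operatorname{Tr}Q\,\mu_\tau[|N_s|^2]$.

Item 3 is (2.1) for $\tau\wedge t$. ∎

In the rest of this subsection, constants are uniform for $T\in J$ and locally uniform in $k$. We have
$$\nabla F_\tau(x)=2\sum_iM_\tau(2\lambda_i)x_ie_i+R_\tau(x),\qquad R_\tau(x)=\mu_\tau\big[e^{sA}(2N_s+\nabla k(X_s^x))\big],\tag{2.3}$$
and $|R_\tau(x)|_+\le C(1+|x|)^{1/2}$ by Lemma 2.5.

The Hessians of the $F_\tau$ are uniformly bounded on bounded sets, and on all of $H$ if $k$ is cylindrical. Hence $G(T,\cdot)$ is locally semiconvex, with local Lipschitz constant $C(1+|x|)$. We denote its subdifferential by $\partial G(T,x)$. The index is also locally Lipschitz in $k$. Truncating $\tau$ at $T'$ and using Lemma 2.5(3) with $p=2$ gives
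$$0\le G(T,x)-G(T',x)\le C(1+|x|^2)(T-T'),\qquad T'\le T\text{ in }J.\tag{2.4}$$

The *critical set* is
$$\Sigma(k)=\{(T,x):G(T,x)=0,\ 0\in\partial G(T,x)\}.$$

**Proposition 2.6 (Compactness).**

1. If $(T_l,x_l,k_l)\to(T,x,k)$ and $p_l$ are corresponding subgradients, then a subsequence of $(p_l)$ converges in norm to an element of $\partial G(T,x)$.
2. $\Sigma(k)\cap(J\times H)$ is compact. Every open set containing it also contains $\Sigma(k')\cap(J\times H)$ for all $k'$ near $k$.

*Proof.* For $p\in\partial G(T,x)$ and $v\in H$, the uniform Hessian bound gives
$$\langle p,v\rangle\le\sup_\tau\langle\nabla F_\tau(x),v\rangle.$$
By (2.3), $|(I-P_n)p|\le2|(I-P_n)x|+C\lambda_{n+1}^{-1/4}$ on bounded sets. So $(p_l)$ is relatively compact, and the subgradient inequality passes to the limit. This proves 1.

Let $\Delta$ be the projection on the modes with $a\le\lambda_i<2a$. By (2.3) and Lemma 2.5,
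$$\langle\nabla F_\tau(x),\Delta x\rangle\ge M_\tau(a)|\Delta x|\Big(\tfrac12|\Delta x|-Ca^{-1/4}(1+|x|)^{1/2}\Big).$$
If $0\in\partial G(T,x)$, the choice $v=-\Delta x$ shows that the bracket is nonpositive. Summing over $a=2^j\lambda_1$ first bounds $|x|$ and then confines $x$ to a fixed compact set. Together with 1, this proves 2. ∎

We also need to compare $x$ with $e^{sA}x$. Put
$$\omega_x(s)=|x|^2-|e^{sA}x|^2.$$
Since $1-e^{-\lambda s}\le\sqrt{\lambda s}$, we have $|e^{sA}x-x|_-^2\le\sqrt s\,\omega_x(s)$. Hence, for $x$ in a bounded set and $\xi\in H_{1/4}$,
$$\big|g(e^{sA}x+\xi)-g(x+\xi)+\omega_x(s)\big|\le C(1+|\xi|_+)\,s^{1/4}\omega_x(s)^{1/2}.\tag{2.5}$$
Apply this with $e^{tA}x$ and $e^{tA}\xi+N_t$ in place of $x$ and $\xi$, and average over $t$ with $\mu_\tau$. Using $\omega_{e^{tA}x}\le\omega_x$ for the first bound below and Young's inequality for the second, we obtain
$$|G(T,e^{sA}x+\xi)-G(T,x+\xi)|\le\omega_x(s)+C(1+|\xi|_+)s^{1/4}\omega_x(s)^{1/2},\tag{2.6}$$
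$$G(T,e^{sA}x)\le G(T,x)+C\sqrt s.\tag{2.7}$$
If $x\in H_{1/4}$, dominated convergence gives $\omega_x(s)=o(\sqrt s)$. This is the origin of the threshold.

### 2.4 The Snell Envelope

Given $(T,x)$, write
$$g_s=e^{-\rho s}g(X^x_s),\qquad G_s=G(T-s,X^x_s),\qquad U_s=e^{-\rho s}u(T-s,X^x_s).$$
Each of these is a function of $N_s$. We use the standard theory of optimal stopping [KS, Appendix D]. The process $U_s+\int_0^sg_t\,dt$ is a continuous supermartingale. From any time on, it is a martingale until $U$ vanishes. For stopping times $\sigma\le b<T$, with $b$ deterministic,
$$U_\sigma=\operatorname*{ess\,sup}_{\sigma\le\tau\le b}\mathbb E\Big[\int_\sigma^\tau g_t\,dt+U_b\mathbf 1_{\{\tau=b\}}\Big|\mathcal F_\sigma\Big].\tag{2.8}$$

The reward $g-\ell$ has index $G-\ell$, and its value function tends to $u$ uniformly as $\ell\uparrow0$. So the martingale property from time $s$ extends up to
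$$\inf\{t\in[s,T):G_t<0\}\wedge T,\tag{2.9}$$
and this time is also optimal from $s$.

## 3. Regularity at Noncritical Points

We show here that the critical set contains every obstruction to regularity.

**Lemma 3.1 (Contact Points).** Let $u(T,x)=0$.

1. $\|U_s\|_2=O(s)$ as $s\downarrow0$.
2. If $x\in H_{1/4}$ and $g(x)=0$, then $\nabla g(x)=0$.

*Proof.* The supermartingale property gives $\|U_s\|_1\le Cs$. By (2.8) and Lemma 2.4(1),
$$\|U_s\|_3\le Cs+\|U_{2s}\|_2\le Cs+\|U_{2s}\|_3^{3/4}\|U_{2s}\|_1^{1/4}.$$
Thus $a(s)=\|U_s\|_3/s$ satisfies $a(s)\le C+Ca(2s)^{3/4}$, and is bounded.

In the setting of 2, put $B_t=\langle\nabla g(x),Q^{1/2}W_t\rangle$. By (2.5) and Taylor's formula, $g_t=B_t+o(\sqrt t)$ in $L^1$. Stop at $2s$ if $B_s>0$, and at $s$ otherwise. This earns $s\,\mathbb EB_s^++o(s^{3/2})$, which is positive for small $s$ unless $\nabla g(x)=0$. ∎

**Theorem 3.2 (Noncritical Points Are Regular).** If $G(T,x)=0$ and $0\notin\partial G(T,x)$, then $x\in\Gamma_T$ and the three properties of Definition 2.3 hold near $x$. In particular, $\Gamma_T$ is regular if $\Sigma(k)\cap(\{T\}\times H)=\emptyset$.

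*Proof.* *Step 1: Lipschitz graph.* By separation and Proposition 2.6(1), there is a finite combination $v$ of the $e_i$ such that $\langle p,v\rangle\ge c>0$ for all subgradients $p$ at points near $x$. Normalize it by $|Q^{-1/2}v|=1$. The Lipschitz function $G(T,\cdot)$ increases at rate at least $c$ along $v$. So $S_T$ is locally a Lipschitz subgraph over $v^\perp$, with boundary $\{G=0\}$.

All nearby boundary points are noncritical. It therefore suffices to prove the remaining assertions at $x$, assuming $x\in H_{1/4}$. If $g(x)=0$, then $g$ touches $G$ from below at $x$, so $\nabla g(x)\in\partial G(T,x)$. This contradicts Lemma 3.1(2). Hence $g(x)<0$.

*Step 2: The drift of $U$.* Let
$$\sigma(\zeta)=\max_{p\in\partial G(T,x)}\langle p,\zeta\rangle$$
be the directional derivative of the index. The vector $\zeta_s=s^{-1/2}Q^{1/2}W_s$ has law $\gamma=\mathcal N(0,Q)$, and $N_s=\sqrt s\,\zeta_s+o(\sqrt s)$ in $L^2$. By (2.4) and (2.6),
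$$s^{-1/2}G_s-\sigma(\zeta_s)\to0\quad\text{in probability}.\tag{3.1}$$
Since $\sigma$ is strictly increasing along $v$, we have $\gamma(\sigma=0)=0$.

The process $U+\int g_t\,dt$ is a supermartingale, and $U+\int g_t^+dt$ is a submartingale by (2.8). So $U+\int f_t\,dt$ is a martingale for some $f$ with $|f_t|\le|g_t|$. We have $f_t=g_t$ on $\{G_t>0\}$. We have $f_t=0$ on $\{G_t<0\}$, because this is an open set of times on which $U$ vanishes. Consequently,
$$f_t=g(x)\mathbf 1_{\{\sigma(\zeta_t)>0\}}+o(1)\quad\text{in }L^2.\tag{3.2}$$

*Step 3: Uniqueness of the normal.* Fix a Hermite polynomial $h$ of degree two in finitely many coordinates. Let $h_s$ be its value at the normalized coordinates of $N_s$. Let $\kappa$ be its $\gamma$-integral over $\{\sigma>0\}$, again in normalized coordinates.

By Lemma 3.1, $a(s)=\mathbb E[U_sh_s]/s$ is bounded. Multiply the identity
$$U_s=\mathbb E\Big[U_{2s}+\int_s^{2s}f_t\,dt\,\Big|\,\mathcal F_s\Big]$$
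by $h_s$ and take expectations. Mehler's formula and (3.2) give $\mathbb E[f_th_s]=g(x)\kappa s/t+o(1)$ for $t\in[s,2s]$, and therefore
$$a(s)=a(2s)+g(x)\kappa\log2+o(1).$$
Boundedness forces $\kappa=0$. So $\mathbf 1_{\{\sigma>0\}}$ is orthogonal to the second chaos of $\gamma$.

Under $\gamma$, write $\zeta=\zeta'+\eta v$, where $\eta$ is standard normal and independent of $\zeta'$. Then $\{\sigma>0\}=\{\eta>b\}$ for some $b=b(\zeta')$. Let $p\in\partial G(T,x)$, and let $\phi$ be the standard normal density. Integrating in $\eta$,
$$0=\mathbb E\big[\mathbf 1_{\{\eta>b\}}\big(\eta\langle p,\zeta\rangle-\langle p,v\rangle\big)\big]=\mathbb E\big[\phi(b)\langle p,\zeta'+bv\rangle\big].$$
But $\langle p,\zeta'+bv\rangle\le\sigma(\zeta'+bv)=0$, so equality holds almost surely. Thus $\langle p,\zeta\rangle/\langle p,v\rangle=\eta-b$, which does not depend on $p$. Since $Q$ is injective, all subgradients are positive multiples of one unit vector $\nu$.

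By the mean value theorem, every chord of $\Gamma_T$ near $x$ is orthogonal to a subgradient at an intermediate point. By Proposition 2.6(1), the directions of these subgradients tend to $\nu$ in norm as the endpoints tend to $x$. This gives Fréchet differentiability of the graph at $x$, and continuity of $\nu$ on $\Gamma_T\cap H_{1/4}$. Since $v\in H_{1/4}$, property 2 follows.

*Step 4: The blow-up.* The limit $\mathbb P(G_s\le0)\to1/2$ now follows from (3.1). Put
$$R_s=U_s-|g(x)|\frac{(\langle\nu,N_s\rangle^+)^2}{\langle Q\nu,\nu\rangle}.$$
Then $\|R_s\|_2=O(s)$. For a standard Brownian motion $B$, the process $(B_s^+)^2-\int_0^s\mathbf 1_{\{B_t>0\}}dt$ is a martingale. Together with (3.2), this gives $R_s=\mathbb E[R_{2s}|\mathcal F_s]+o(s)$ in $L^2$. Hence
$$\|\Pi_{\ge3}R_s\|_2\le2^{-3/2}\|\Pi_{\ge3}R_{2s}\|_2+o(s),$$
and so $\|\Pi_{\ge3}R_s\|_2=o(s)$.

Finally, $R_s=0$ on an event whose probability tends to $1/2$. Lemma 2.4(4) then gives $\|\Pi_{\le2}R_s\|_2=o(s)$. This proves (1.2). ∎

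## 4. Thinness of the Stopping Set at Critical Points

For $4s<T$, define
$$\pi(T,x;s)=\mathbb P\big(G(T-t,X_t^x)<0\text{ for some }t\in[s,4s]\big).$$
We prove that this tends to zero at critical points when $k$ is cylindrical.

### 4.1 A Survival Estimate

The next lemma says that if an independent shield improves the probability of survival only by a bounded factor, then only boundedly many scales can be dangerous.

Fix $n\geq 1$, $K\ge1$ and $s_0\in(0,1]$. Let $B$ be an independent copy of a fixed coordinate of $N$. For a closed set $\mathcal D\subset[0,s_0]\times H$, define the survival and shielding events
$$\Omega[a,b]=\{(s,N_s)\notin\mathcal D\text{ for all }s\in[a,b]\cap[0,s_0]\},$$
$$\mathrm{Sh}[a,b]=\{B_s>K(|P_nN_s|+\sqrt s)\text{ for all }s\in[a,b]\cap[0,s_0]\}.$$

**Lemma 4.1 (Few Dangerous Scales).** Suppose that $p=\mathbb P(\Omega[0,s_0])>0$. Suppose also that one event of probability at most $Kp$ contains all the events
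$$\Omega[0,a]\cap\mathrm{Sh}[a,b]\cap\Omega[b,\infty],\qquad 0<a<b.$$
Consider a family of times $s$ such that the intervals $[s/2,8s]\subset(0,s_0]$ are disjoint and $\mathbb P(\Omega[s,4s]^c)\ge\varepsilon>0$. Its cardinality is bounded by a constant independent of $\mathcal D$ and $p$.

*Proof.* *Step 1: The cost of shielding.* Let $a\le s_0/2$ and $b\ge2a$, and put $\kappa_{a,b}=\mathbb P(\mathrm{Sh}[a,b]\,|\,N)$. We claim that, for some $\eta>0$,
$$\mathbb E\kappa_{a,b}^{-\eta}\le(b/a)^C.\tag{4.1}$$

We may assume $b\le s_0$. Let $\lambda$ be the eigenvalue associated with $B$. The processes $V_s=e^{-sA}P_nN_s$ and $B'_s=e^{\lambda s}B_s$ have independent Gaussian increments, with variances comparable to the time increments on $[0,2]$. It suffices to have $B'_s>K'(|V_s|+\sqrt s)$ on $[a,b]$, where $K'=Ke^\lambda$.

Put $t_l=2^la$, $I_0=[0,a]$ and $I_l=[t_{l-1},t_l]$, up to the first index $L$ with $t_L\ge b$. The variables
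$$\Lambda_l=1+t_l^{-1/2}\operatorname{osc}_{I_l}V$$
are independent and uniformly sub-Gaussian. Set $\Lambda_{L+1}=1$. On $I_l$ we have $|V_s|+\sqrt s\le\sum_{j\le l}\Lambda_j\sqrt{t_j}$.

So shielding occurs if, on each $I_l$, the process $B'$ never falls more than $\sqrt{t_l}/2$ below its initial value and gains at least
$$2K'\big(\Lambda_l\sqrt{t_l}+\Lambda_{l+1}\sqrt{t_{l+1}}\big).$$
By the reflection principle, this has conditional probability at least $\exp(-C\sum_l\Lambda_l^2)$. This proves (4.1).

With $\delta=\eta/(1+\eta)$, Hölder's inequality turns (4.1) into
$$\|Z\|_\delta\le(b/a)^C\,\mathbb E[Z\kappa_{a,b}]\qquad\text{for all }Z\ge0.\tag{4.2}$$

*Step 2: Comparison of norms.* Let
$$\varphi_a=\mathbb P(\Omega[0,a]\,|\,N_a),\qquad h_b=\mathbb P(\Omega[b,\infty]\,|\,N_b).$$
The Markov property and the hypothesis give $\mathbb E[\varphi_a\kappa_{a,b}h_b]\le Kp$. By (4.2) and Lemma 2.4(3),
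$$\|\varphi_a\|_{\delta/4}\|h_b\|_{\delta/4}\le C(b/a)^Cp.$$

Put $\Xi(a,b)=\|\varphi_a\|_3\|h_b\|_3\le1$. We have $\varphi_a\le\mathbb E[\varphi_{a/2}|N_a]$ and $h_b\le\mathbb E[h_{2b}|N_b]$. Apply Lemma 2.4(1) and interpolate between the exponents $3$ and $\delta/4$. For some $\theta\in(0,1)$ this gives
$$\Xi(a,b)\le\|\varphi_{a/2}\|_2\|h_{2b}\|_2\le\Xi(a/2,2b)^\theta\big(C(b/a)^Cp\big)^{1-\theta}.$$
Since $\sum_jj\theta^j<\infty$, iteration yields $\Xi(a,b)\le C(b/a)^Cp$.

On the other hand, $p\le\mathbb E[\varphi_ah_b]\le\|\varphi_a\|_2\|h_b\|_2$. Interpolating between the exponents $3$ and $\delta/16$, we conclude that
$$\|\varphi_a\|_{\delta/16}\|h_{16a}\|_{\delta/16}\ge cp.\tag{4.3}$$

*Step 3: Counting.* For $s$ in the family, let
$$E_s=\Omega[0,s/2]\cap\Omega[s,4s]^c\cap\mathrm{Sh}[s/2,8s]\cap\Omega[8s,\infty].$$
Use the Markov property, (4.2), Lemma 2.4(3) twice, and (4.3). We obtain
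$$\mathbb P(E_s)\ge c\,\big\|\varphi_{s/2}\mathbf 1_{\Omega[s,4s]^c}h_{8s}\big\|_\delta\ge c\,\varepsilon^{16/\delta}p.$$
The events $E_s$ are disjoint, and their union has probability at most $Kp$. ∎

### 4.2 Critical Points of Cylindrical Problems

**Theorem 4.2 (Thinness).** Let $k=k\circ P_n$ be cylindrical and let $(T,x)\in\Sigma(k)$. Then $x\in\mathbb R^n$. If moreover $g(x)<0$, then $\pi(T,x;s)\to0$ as $s\downarrow0$.

*Proof.* For $i>n$, reflection of the $i$-th coordinate shows that $G$ and $u$ are even in $x_i$. Moreover, $\partial_{ii}F_\tau=2M_\tau(2\lambda_i)\ge2c_i>0$. Thus $G-c_ix_i^2$ is even and convex in $x_i$. In particular, $G$ increases with $|x_i|$, and critical points lie in $\mathbb R^n$.

For $T'\in[T/2,T]$, put
$$d(T',x')^2=|P_nx'-x|^2+|T'-T|.$$
Semiconvexity, criticality and (2.4) give
$$G(T',x')\ge c\,(x'_i)^2-C_0\,d(T',x')^2,\qquad i\in\{n+1,n+2\}.\tag{4.4}$$

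*Case 1: $|x'_{n+1}|+|x'_{n+2}|=o(d)$ on $\{G\le0\}$ as $d\to0$.* The supremum of $d(T-t,X_t^x)$ over $[s,4s]$ is $O(\sqrt s)$ in probability. The variable
$$s^{-1/2}\inf_{t\in[s,4s]}|(N_{t,n+1},N_{t,n+2})|$$
converges in law to a strictly positive variable, because planar Brownian motion does not hit points. Hence $\pi(T,x;s)\to0$.

*Case 2: otherwise.* By (4.4) and monotonicity in the high modes, there are $i\in\{n+1,n+2\}$, $c'>0$, horizons $T_j\le T$ and points $y_j\in\mathbb R^n$ with
$$0<d_j:=d(T_j,y_j)\to0,\qquad G(T_j,y_j+2a_je_i)\le0,\qquad a_j=c'd_j.$$
Put $x_j=y_j+a_je_i$ and $\ell_j=-3C_0d_j^2$. Let $\tau_j$ be the first time that $G(T_j-s,X_s^{x_j})\le\ell_j$, capped at $T_j$. This time is optimal for the reward $g-\ell_j$, whose value is positive by (4.4). So
$$F_{\tau_j}(x_j)>\ell_j,\qquad F_{\tau_j}(x_j+a_je_i)\le0.$$
Let $Z$ be the $i$-th coordinate of $X^{x_j}$. Convexity of $F_{\tau_j}$ along $e_i$ gives
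$$2\mu_{\tau_j}[e^{-\lambda_is}Z_s]=\partial_iF_{\tau_j}(x_j)\le Ca_j.\tag{4.5}$$

Let $B,\tilde B$ be independent copies of the $i$-th coordinate of $N$, independent of $N$. Define $\tilde\tau_j$ in the same way as $\tau_j$, with $Z$ replaced by $(Z^2+B^2+\tilde B^2)^{1/2}$. We claim that
$$\mathbb E[Z_s;\tau_j>s]=a_je^{-\lambda_is}\,\mathbb P(\tilde\tau_j>s).\tag{4.6}$$
Condition on the other coordinates. The event $\{\tau_j>s\}$ then depends only on $|Z|$, so paths that have hit zero contribute nothing, by reflection. The process $e^{\lambda_is}Z_s$ is a Brownian motion started at $a_j$, run with a deterministic clock. Killing it at zero and weighting by $e^{\lambda_is}Z_s/a_j$ produces the three-dimensional Bessel process. This proves (4.6).

Next, fix a small $s_0\le\min(1,T/4)$ and write $m_j=\mu_{\tau_j}[s>s_0]$. For $s\le s_0$,
$$|g(X_s^{x_j})-g(x)|\le C\big(|x_j-x|+s+|N_s|+|N_s|^2\big).$$
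Lemma 2.5(2) and (3) therefore give
$$\ell_j<F_{\tau_j}(x_j)\le g(x)(1-m_j)+C\sqrt{s_0}+C\sqrt{m_j}+o(1).$$
Since $g(x)<0$, we can choose $s_0$ so that $m_j\ge c>0$ for large $j$. It follows that $D_{\tau_j}\le C\,\mathbb P(\tau_j>s_0)$. Combining this with (4.5) and (4.6),
$$\mathbb P(\tilde\tau_j>s_0)\le C\int_0^{T_j}e^{-(\rho+2\lambda_i)s}\,\mathbb P(\tilde\tau_j>s)\,ds\le CD_{\tau_j}\le K\,\mathbb P(\tau_j>s_0),$$
with $K$ independent of $j$.

We now apply Lemma 4.1 to
$$\mathcal D_j=\{(s,\xi):G(T_j-s,e^{sA}x_j+\xi)\le\ell_j\}.$$
For $s\le s_0$ we have $d(T_j-s,e^{sA}x_j+\xi)^2\le2d_j^2+C(|P_n\xi|^2+s)$. By (4.4) and the choice of $\ell_j$, after enlarging $K$, the $i$-th coordinate of $e^{sA}x_j+\xi$ has modulus at most $K(|P_n\xi|+\sqrt s)$ on $\mathcal D_j$.

Hence the modified process is not stopped while it is shielded. By monotonicity in $|x_i|$, it is not stopped when $(s,N_s)\notin\mathcal D_j$ either. So $\{\tilde\tau_j>s_0\}$ is the event required in Lemma 4.1.

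By continuity of $G$ and Fatou's lemma, $\liminf_j\mathbb P(\Omega_j[s,4s]^c)\ge\pi(T,x;s)$ for each small $s$. If $\limsup_{s\downarrow0}\pi(T,x;s)>0$, we would obtain arbitrarily many dangerous scales for large $j$. This contradicts Lemma 4.1. ∎

## 5. Generic Regularity

We first compare two problems at thin contact points. We then build perturbations that such points cannot absorb.

### 5.1 Comparison at Two Contact Points

Let $k,k'$ be cylindrical in the first $n$ variables. Let $y,y'\in\mathbb R^n$ satisfy $u(T,y)=u'(T',y')=0$. Primes refer to the second problem, and both problems are driven by the same noise. Put $w_s=U'_s-U_s$, and fix $\varepsilon_0>0$ by $2(2\varepsilon_0)^{1/4}=1/24$.

**Lemma 5.1 (Low Modes Cannot Dominate).** Let $s_1<\min(T,T')$ satisfy $e^{-\lambda_ns_1}\ge5/6$. Suppose that $\pi(T,y;s)\le\varepsilon_0$ and $\pi'(T',y';s)\le\varepsilon_0$ for all $s\le s_1/4$. Then, with $\Phi=\sup_{t\le s_1}\|g'_t-g_t\|_2$,
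$$\|\Pi_{\le1}w_{s_1}\|_2\le\|\Pi_{\ge2}w_{s_1}\|_2+18s_1\Phi.$$

*Proof.* Let $s\le s_1/4$. Let $\sigma$ be the minimum of $4s$ and the two times (2.9). Both Snell envelopes have the martingale property on $[s,\sigma]$. By (2.8),
$$|w_\sigma|\le\mathbb E\Big[|w_{4s}|+\int_\sigma^{4s}|g'_t-g_t|\,dt\,\Big|\,\mathcal F_\sigma\Big].$$
Therefore
$$\big|w_s-\mathbb E[w_{4s}|\mathcal F_s]\big|\le\mathbb E\Big[2|w_{4s}|\mathbf 1_{\{\sigma<4s\}}+\int_s^{4s}|g'_t-g_t|\,dt\,\Big|\,N_s\Big].$$
For any function $V$ of $N_s$, Hölder's inequality and Lemma 2.4(2) give
$$\mathbb E[|Vw_{4s}|;\sigma<4s]\le(2\varepsilon_0)^{1/4}\|V\|_2\|w_{4s}\|_2.$$
By duality,
$$\big\|w_s-\mathbb E[w_{4s}|\mathcal F_s]\big\|_2\le\tfrac1{24}\|w_{4s}\|_2+3s\Phi.$$

The function $w_{4s}$ is even in each coordinate of index $i>n$, so its first chaos involves only the first $n$ coordinates. By (2.2), conditioning multiplies the norm of $\Pi_{\le1}w_{4s}$ by at least $5/12$, and that of $\Pi_{\ge2}w_{4s}$ by at most $1/4$.

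Thus $b(s)=\|\Pi_{\le1}w_s\|_2-\|\Pi_{\ge2}w_s\|_2$ satisfies $b(s)\ge\frac13b(4s)-6s\Phi$. Iterating,
$$b(s_1)\le3^lb(4^{-l}s_1)+18s_1\Phi.$$
By Lemma 3.1(1), the first term on the right tends to zero as $l\to\infty$. ∎

### 5.2 Transversal Perturbations

Fix $n\ge3$, $R>0$ and $J$. Let $\mathcal L$ be the generator of $P_nX$. Let $\chi$ be a smooth cutoff on $\mathbb R^n$, equal to $1$ on the unit ball and supported in the ball of radius $2$. For $|y_*|\le R$, $r>0$ and $\theta=(\theta_0,\hat\theta)\in\mathbb R\times\mathbb R^n$, set
$$\psi_\theta(y)=\chi\Big(\frac{y-y_*}r\Big)\Big(\theta_0+\hat\theta\cdot\frac{y-y_*}r\Big).$$

**Proposition 5.2 (The Point Determines the Parameter).** There are $\varepsilon_1,\Lambda,r_0>0$, independent of $k$ and $y_*$, with the following property. Let $r\le r_0$, let $k=k\circ P_n$ be cylindrical, and put $k_\theta=k+(\rho-\mathcal L)\psi_\theta$. On the set of triples $(T,y,\theta)\in J\times\mathbb R^n\times\{|\theta|\le1\}$ satisfying
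$$|y-y_*|\le r/2,\qquad u_\theta(T,y)=0,\qquad \pi_\theta(T,y;s)\le\varepsilon_1\ \text{ for all }s\le\Lambda r^2,\tag{5.1}$$
the parameter $\theta$ is a Lipschitz function of $(T,y)$.

*Proof.* Let $\eta\in(0,1)$, to be fixed at the end. Choose $L\in\mathbb N$ with $\Lambda:=4^L\eta^2\ge\eta^{-8}$, and put $\varepsilon_1=\min(\varepsilon_0,\eta^4/L)$. Then take $r_0$ small, in particular so that $4\Lambda r_0^2<\min(1,\min J)$. Below, $c$ and $C$ do not depend on $\eta$, $r$ or $k$, whereas $C_*$ may.

Take two triples satisfying (5.1), and set
$$\vartheta=\theta'-\theta,\qquad \delta=|y'-y|+|T'-T|,\qquad Y=P_nX^y,\qquad s_1=\eta^2r^2.$$
We have
$$\big|g'_t-g_t-e^{-\rho t}(\rho-\mathcal L)\psi_\vartheta(Y_t)\big|\le C_*\delta e^{-\rho t}(1+|Y_t|).$$
In the notation of Lemma 5.1, it follows that
$$s_1\Phi\le C\eta^2|\vartheta|+C_*\delta.\tag{5.2}$$

Let $\tau,\tau'$ be the optimal times (2.9) from $s_1$. Each is admissible in the other problem after truncation at its horizon, and the truncation costs at most $C_*\delta$ in $L^2$. Dynkin's formula gives
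$$\big\|w_{s_1}-e^{-\rho s_1}\psi_\vartheta(Y_{s_1})\big\|_2\le\|e^{-\rho\tau}\psi_\vartheta(Y_\tau)\|_2+\|e^{-\rho\tau'}\psi_\vartheta(Y_{\tau'})\|_2+C_*\delta.\tag{5.3}$$

By (5.1), each of $\tau,\tau'$ is smaller than $\Lambda r^2=4^Ls_1$ with probability at most $L\varepsilon_1\le\eta^4$.

To control later times, let $\sigma$ be the first time after $\Lambda r^2$ at which $|Y-y_*|\le2r$. From such a point, $Y$ stays within distance $3r$ of $y_*$ for a time $cr^2$ with probability at least $1/2$. The density of $Y_t$ is at most $C(t\wedge1)^{-n/2}$. With $\bar T=\max J$, and since $n\ge3$,
$$\mathbb E[e^{-\rho\sigma};\sigma\le\bar T]\le Cr^{-2}\int_{\Lambda r^2}^{\bar T+1}e^{-\rho t}r^n(t\wedge1)^{-n/2}dt\le C\Lambda^{-1/2}\le C\eta^4.$$
Since $|\psi_\vartheta|\le C|\vartheta|$, the right side of (5.3) is at most $C\eta^2|\vartheta|+C_*\delta$.

For small $r_0$, the mean of $Y_{s_1}$ lies within $3r/4$ of $y_*$, and its covariance is comparable to $\eta^2r^2I$. So $\psi_\vartheta(Y_{s_1})$ differs by at most $C\eta^2|\vartheta|$ in $L^2$ from the affine function
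$$\vartheta_0+\hat\vartheta\cdot(Y_{s_1}-y_*)/r,$$
whose $L^2$ norm is at least $c\eta|\vartheta|$. Thus
$$\|\Pi_{\le1}w_{s_1}\|_2\ge(c\eta-C\eta^2)|\vartheta|-C_*\delta,\qquad \|\Pi_{\ge2}w_{s_1}\|_2\le C\eta^2|\vartheta|+C_*\delta.$$
Lemma 5.1 and (5.2) give $(c\eta-C\eta^2)|\vartheta|\le C_*\delta$. Fixing $\eta$ small completes the proof. ∎

### 5.3 The Main Theorem

**Theorem 5.3 (Generic Regularity of the Free Boundary).** Let Assumption 2.1 hold and let $2\le m\le\infty$.

1. For every horizon $T$, the set
$$\mathcal O_T=\{k\in\mathcal K^m:\Sigma(k)\cap(\{T\}\times H)=\emptyset\}$$
is open and dense in $\mathcal K^m$. For every $k\in\mathcal O_T$, the free boundary $\Gamma_T$ is regular in the sense of Definition 2.3.
2. For $k$ in a dense $G_\delta$ subset of $\mathcal K^m$, the set $\Sigma(k)\cap((0,\infty)\times H)$ has Hausdorff dimension zero. For these $k$, the boundary $\Gamma_T$ is regular for all $T\in(0,\infty)$ outside a relatively closed set of Hausdorff dimension zero.

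*Proof.* Openness of $\mathcal O_T$ follows from Proposition 2.6, and regularity from Theorem 3.2.

*Step 1: A family of perturbations.* Fix $J$ and a nonempty open set $\mathcal U\subset\mathcal K^m$. It contains a cylindrical function $k=k\circ P_n$, and we may take $n\ge3$. By Sard's theorem, after adding a small constant, $0$ is a regular value of $g|_{\mathbb R^n}$. Since $g$ is coercive, this persists under perturbations that are small in $C_b^1(\mathbb R^n)$. Choose $R$ so that $g>1$ outside the ball of radius $R-1$.

Let $\iota=(y_*,r)$ range over the rational pairs with $|y_*|\le R$ and $0<r\le r_0$. Let $\Theta$ be a product over $\iota$ of closed balls about $0$ in $\mathbb R^{n+1}$, with the product of the normalized Lebesgue measures. Put
$$k_{\boldsymbol\theta}=k+\sum_\iota(\rho-\mathcal L)\psi^\iota_{\theta^\iota},\qquad \boldsymbol\theta=(\theta^\iota)\in\Theta.$$
Take the radii in $(0,1]$ and so small that the series converges in $C_b^\infty(\mathbb R^n)$ uniformly on $\Theta$. We also require that its sum has modulus less than $1$, that $k_{\boldsymbol\theta}\in\mathcal U$, and that $0$ remains a regular value.

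*Step 2: Every critical point is detected.* Let $(T,x)\in\Sigma(k_{\boldsymbol\theta})$ with $T\in J$. By Theorem 4.2, $x\in\mathbb R^n$. We have $g_{\boldsymbol\theta}(x)\le0$, so $|x|\le R-1$. Lemma 3.1(2) excludes $g_{\boldsymbol\theta}(x)=0$. By Theorem 4.2 again, (5.1) holds for some $\iota$.

*Step 3: Counting.* Let $Z_\iota$ be the set of $(T,y,\boldsymbol\theta)\in J\times\mathbb R^n\times\Theta$ that satisfy (5.1) for $\iota$. It is compact, because $G$ is continuous and $\pi$ is lower semicontinuous in these variables.

Freeze all parameters except $\theta^\iota$. By Proposition 5.2, the resulting section of $Z_\iota$ is the graph of a Lipschitz map
$$(T,y)\mapsto\theta^\iota\in\mathbb R^{n+1}.$$
If $J$ is a single horizon, the domain lies in $\mathbb R^n$, so the image is Lebesgue null. If $J$ is an interval, the area formula shows that almost every $\theta^\iota$ has finitely many preimages.

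The set of $\boldsymbol\theta$ whose fibre in $Z_\iota$ has at least a given number of points is $\sigma$-compact, so Fubini's theorem applies. Take the union over $\iota$ and use Step 2. For almost every $\boldsymbol\theta$, the set $\Sigma(k_{\boldsymbol\theta})\cap(J\times H)$ is empty in the first case and countable in the second. The first case proves that $\mathcal O_T$ is dense.

*Step 4: All horizons.* For $j\ge2$, consider those $k$ for which $\Sigma(k)\cap([1/j,j]\times H)$ can be covered by open sets $V_l$ with
$$\sum_l(\operatorname{diam}V_l)^{1/j}<1/j.$$
This set of $k$ is open by Proposition 2.6 and dense by Step 3. By Baire's theorem, the intersection over $j$ is a dense $G_\delta$. On it, the finite-horizon critical set has Hausdorff dimension zero. So does its projection on $(0,\infty)$, which is relatively closed by Proposition 2.6. ∎

**Remark 5.4.** Genericity cannot be dropped. For cylindrical $k$, the function $G(T,\cdot)$ attains its minimum, and does so only on $\mathbb R^n$. Subtracting this minimum from $k$ gives a nonempty stopping set contained in $\mathbb R^n$.

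## 6. Stable Corners at Rough States

We now show that $H_{1/4}$ cannot be enlarged within the scale $(H_\alpha)$. At a rough state the reward decays faster than the noise can raise it. As a result, stopping at once and making a long excursion can both attain the index, with different gradients.

**Theorem 6.1 (Sharpness of the Threshold).** Assume in addition that $\sup_i\lambda_{i+1}/\lambda_i<\infty$. Let $k\in\mathcal O_T$ with $S_T\ne\emptyset$, and let $0\le\alpha<1/4$. Then there are $x_\circ\in\Gamma_T\cap H_\alpha$ and linearly independent $p,p'\in H$ such that
$$\max\{\langle p,x-x_\circ\rangle,\ \langle p',x-x_\circ\rangle\}\le C|x-x_\circ|^2\qquad\text{for all }x\in S_T\text{ near }x_\circ.$$
In particular, $\Gamma_T$ has no tangent hyperplane at $x_\circ$. The rewards satisfying these hypotheses form a nonempty open set.

*Proof.* For $k\in\mathcal O_T$, the condition $S_T\ne\emptyset$ is equivalent to $\inf G(T,\cdot)<0$. This condition is open, and it holds after subtracting a large constant. With Theorem 5.3, this proves the last assertion. It remains to find two independent subgradients at a point of $\{G=0\}\cap H_\alpha$.

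*Step 1: A curve of rough states.* Choose a finite combination $\bar x$ of the $e_i$ with $G(T,\bar x)<0$, and put $\bar x_a=\bar x+ae_1$. By Theorem 3.2, $g(\bar x_a)<0$ whenever $G(T,\bar x_a)\le0$. Since $G$ is coercive, there is $a_1>0$ such that
$$G(T,\bar x_{a_1})>0,\qquad g(\bar x_a)<0\quad\text{for }a\in[0,a_1].$$

Fix $2\alpha<\beta<\gamma<1/2$ and $L\ge\max(2,\sup_i\lambda_{i+1}/\lambda_i)$. For each large $j$, choose $i_j$ with $L^j\le\lambda_{i_j}<L^{j+1}$. Let $\zeta$ be the unit vector in the direction of $\sum_{j\ge j_0}L^{-\beta j/2}e_{i_j}$. Then $\zeta\in H_\alpha$, $|\zeta|_-\to0$ as $j_0\to\infty$, and
$$\omega_\zeta(s)\ge c\min\{1,(L^{j_0}s)^\beta\}.\tag{6.1}$$

As $j_0\to\infty$, the function $g(\bar x_a+b\zeta)$ converges to $g(\bar x_a)+b^2$, locally in $C^1$ in $(a,b)$. So for large $j_0$ there is a continuous function $b:[0,a_1]\to[c,C]$ such that $x_a=\bar x_a+b(a)\zeta$ satisfies $g(x_a)=0$.

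By (2.5),
$$g(X_s^{x_a})\le C\sqrt s-c\,\omega_\zeta(s)+C(|N_s|+|N_s|^2).$$
For $\tau\le1$, Hölder's inequality and (2.1) with $p=3$ give $\mathbb E\int_0^\tau(|N_s|+|N_s|^2)\,ds\le C\,\mathbb E\tau^{3/2}$. Hence, with constants independent of $a$ and $j_0$,
$$\mathbb E\int_0^\tau e^{-\rho s}g(X_s^{x_a})\,ds\le\mathbb E\int_0^\tau e^{-\rho s}\big(C\sqrt s-c\,\omega_\zeta(s)\big)ds,\qquad \tau\le1.\tag{6.2}$$

*Step 2: The endpoints.* For fixed $\tau$, we have $F_\tau(x_{a_1})\to F_\tau(\bar x_{a_1})$ as $j_0\to\infty$. So $G(T,x_{a_1})>0$ for large $j_0$.

At the other endpoint, $u$ vanishes near $(T,\bar x)$ and has quadratic growth. Choose $s_1$ small and then $j_0$ large. Then $e^{s_1A}x_0$ is close to $\bar x$, and
$$u(T-s_1,X_{s_1}^{x_0})\le C|N_{s_1}|^3$$
with $C$ independent of $s_1$ and $j_0$. By (6.1), we also have $\omega_\zeta(s)\ge c\sqrt{s/s_1}$ on $[0,s_1]$. Now (2.8), (2.1) and (6.2) give
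$$u(T,x_0)\le\sup_{\tau\le s_1}\big(C-cs_1^{-1/2}\big)\mathbb E\tau^{3/2}=0.$$

Fix such a $j_0$. Put $a_\circ=\inf\{a:G(T,x_a)>0\}$ and $x_\circ=x_{a_\circ}$. Then $G(T,x_\circ)=g(x_\circ)=0$. Since $g\le G$, the vector $p'=\nabla g(x_\circ)$ belongs to $\partial G(T,x_\circ)$.

*Step 3: Nearly optimal excursions are long.* Let $x=x_a$ satisfy $G(T,x)>0$. Take $0<\ell<G(T,x)$ and put $\varepsilon=G(T,x)-\ell$. Let $\tau$ be the optimal hitting time for $g-\ell$, so that $F_\tau(x)>\ell$.

For small $t$, the Markov property and the definition of $G$ give
$$\mu_\tau\big[(g(X_s)-\ell)\mathbf 1_{\{s>t\}}\big]\le\mu_\tau\big[(G_t-\ell)\mathbf 1_{\{s>t\}}\big].$$
By (2.4) and (2.7), for $q\ge2$,
$$G_t-\ell\le\varepsilon+C(\sqrt t+|N_t|+|N_t|^2)\le\varepsilon+Ct^\gamma+Ct^{\gamma(1-q)}|N_t|^q.$$
Lemma 2.5(3) gives $\mu_\tau[|N_t|^q\mathbf 1_{\{s>t\}}]\le Ct^{q/2-1}$. Taking $q$ large, the contribution of $\{s>t\}$ to $F_\tau(x)-\ell$ is at most $\varepsilon+Ct^\gamma$.

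On $\{s\le t\}$, use (6.1) and (6.2) with $\tau\wedge t$. Since $F_\tau(x)>\ell$ and $\beta<1/2$, we obtain
$$\mu_\tau\big[(\ell+cs^\beta)\mathbf 1_{\{s\le t\}}\big]\le\varepsilon+Ct^\gamma,\qquad t\le t_0,$$
where $t_0,c,C$ do not depend on $a$ or $\ell$.

For small $\varepsilon$, this gives $\mu_\tau[s\le\varepsilon^{1/\gamma}]\le C\varepsilon/\ell$. It also gives $\mu_\tau[t/2<s\le t]\le Ct^{\gamma-\beta}$ for $\varepsilon^{1/\gamma}\le t\le t_0$. Summing over dyadic intervals,
$$\mu_\tau[s\le t]\le Ct^{\gamma-\beta}+C\varepsilon/\ell,\qquad t\le t_0.\tag{6.3}$$

*Step 4: A second subgradient.* Take $a\to a_\circ$ along points with positive index, and choose $\ell$ so that $\varepsilon/\ell\to0$. The functions $F_\tau$ lie below $G(T,\cdot)$, have locally uniformly bounded Hessians, and satisfy $F_\tau(x_a)\to0$. So along a subsequence, $\nabla F_\tau(x_a)$ converges weakly to some $p\in\partial G(T,x_\circ)$. Since $k\in\mathcal O_T$, we have $p\ne0$.

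By (6.3), the upper limit of $M_\tau(2\lambda_i)$ along this subsequence tends to zero as $i\to\infty$. For $i=i_j$, the coordinate $x_{\circ,i}$ is comparable to $\lambda_i^{-\beta/2}$, which is much larger than $\lambda_i^{-1/4}$. Thus (2.3) and the bound $|\nabla k(x_\circ)|_+<\infty$ give
$$p_{i_j}/x_{\circ,i_j}\to0,\qquad p'_{i_j}/x_{\circ,i_j}\to2.$$
So $p$ and $p'$ are linearly independent. The stated inequality is the subgradient inequality restricted to $\{G\le0\}$. ∎

## 7. Application: The Stochastic Heat Equation

We conclude by checking the hypotheses for the heat equation and describing concrete rewards.

Let $A$ be the Dirichlet Laplacian on a bounded smooth domain of $\mathbb R^d$, with $d\ge1$. Take $H=L^2$ or $H=H_0^1$. Let $Q$ be any injective trace-class covariance on $H$ that is diagonal in an eigenbasis of $A$. Assumption 2.1 holds, and Weyl's law gives $\lambda_{i+1}/\lambda_i\to1$. Hence Theorems 5.3 and 6.1 both apply.

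For comparison, the example in [BF] has $d=1$ and $q_i=i^{-2\beta}$ with $1/2<\beta<1$. Here the $q_i$ may decay arbitrarily fast.

**Lemma 7.1 (Examples of Rewards).** Let $k\in C^\infty(H)$. Suppose that for each $j\ge1$ there is $\alpha_j>1/4$ such that $D^jk$ is uniformly bounded as a multilinear form for $|\cdot|_{-\alpha_j}$. Then $k\in\mathcal K^\infty$.

*Proof.* In the multilinear norm associated with $|\cdot|_-$,
$$\|D^jk(x)-D^j(k\circ P_n)(x)\|\le C\lambda_{n+1}^{1/4-\alpha_j}+C\min\{1,\lambda_{n+1}^{-1/4}|x|\}.$$
The minimum is at most $\lambda_{n+1}^{-1/8}|x|^{1/2}$. So $[k-k\circ P_n]_j\to0$. ∎

On $H=L^2$, the lemma covers $k(x)=\varphi(\langle h_1,x\rangle,\dots,\langle h_l,x\rangle)$, where $h_1,\dots,h_l\in H_0^1$ and $\varphi$ is smooth with bounded derivatives.

On $H=H_0^1(0,\pi)$, with $|x|=\|x'\|_{L^2}$, it covers the local functionals
$$\int_0^\pi\varphi(\xi,x(\xi))\,d\xi$$
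with $\varphi$ smooth and with bounded derivatives. Indeed, for each $j$ one has $H^s(0,\pi)\subset L^j$ for some $s<1/2$. An example of a reward is the sine-Gordon energy
$$g(x)=\int_0^\pi\big(|x'|^2+b\cos x\big)\,d\xi-c.$$

Finally, on $H=H_0^1(0,\pi)$ and for $T<\infty$, consider the problem with square-norm obstacle
$$v(T,x)=\inf_{\tau\le T}\mathbb E\Big[\int_0^\tau f(X_s)\,ds+\|X_\tau\|_{L^2}^2\Big].$$

**Corollary 7.2 (Square-Norm Obstacle).** For an open and dense set of $f\in\mathcal K^\infty$, the optimal stopping boundary is a Lipschitz hypersurface of $H_0^1$. Its intersection with $H^{3/2}\cap H_0^1$ is a $C^1$ hypersurface of that space, consisting only of regular points. If the boundary is nonempty, it has corners in $H^s\cap H_0^1$ for every $s<3/2$.

*Proof.* By Itô's formula, $v(T,x)=\|x\|_{L^2}^2-2u(T,x)$, where $u$ is given by (1.1) with $\rho=0$ and
$$k=-\tfrac12\Big(f+\sum_iq_i/\lambda_i\Big).$$
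Here $H_\alpha=H^{1+2\alpha}\cap H_0^1$ for $0\le\alpha\le1/2$. Apply Theorems 5.3 and 6.1. ∎

## References

[ALS] J. Andersson, E. Lindgren, H. Shahgholian, Optimal regularity for the no-sign obstacle problem, *Comm. Pure Appl. Math.* 66 (2013).

[BE] P. Bank, N. El Karoui, A stochastic representation theorem with applications to optimization and obstacle problems, *Ann. Probab.* 32 (2004).

[BF] G. Bolli, G. Ferrari, Continuous differentiability of the value function for infinite-dimensional finite-horizon optimal stopping and related variational inequalities, arXiv:2607.03318.

[BM] V. Barbu, C. Marinelli, Variational inequalities in Hilbert spaces with measures and optimal stopping problems, *Appl. Math. Optim.* 57 (2008).

[Bo] C. Borell, Positivity improving operators and hypercontractivity, *Math. Z.* 180 (1982).

[Ca] L. Caffarelli, The regularity of free boundaries in higher dimensions, *Acta Math.* 139 (1977).

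[CD] M. B. Chiarolla, T. De Angelis, Optimal stopping of a Hilbert space valued diffusion: an infinite dimensional variational inequality, *Appl. Math. Optim.* 73 (2016).

[CW] A. Carbery, J. Wright, Distributional and $L^q$ norm inequalities for polynomials over convex bodies in $\mathbb R^n$, *Math. Res. Lett.* 8 (2001).

[DHS] J. M. Daniels-Holgate, O. Hershkovits, G. Székelyhidi, Generic mean curvature flow has finitely many singularities, arXiv:2610.12763.

[DS] T. De Angelis, G. Stabile, On Lipschitz continuous optimal stopping boundaries, *SIAM J. Control Optim.* 57 (2019).

[FFRR] S. Federico, G. Ferrari, F. Riedel, M. Röckner, Variational inequalities and smooth-fit principle for singular stochastic control problems in Hilbert spaces, arXiv:2406.07242.

[FMT] M. Fuhrman, F. Masiero, G. Tessitore, Reflected BSDEs, optimal control and stopping for infinite-dimensional systems, *ESAIM Control Optim. Calc. Var.* 23 (2017).

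[FRS] A. Figalli, X. Ros-Oton, J. Serra, Generic regularity of free boundaries for the obstacle problem, *Publ. Math. IHÉS* 132 (2020).

[Gi] J. C. Gittins, Bandit processes and dynamic allocation indices, *J. Roy. Statist. Soc. B* 41 (1979).

[GS] D. Gątarek, A. Święch, Optimal stopping in Hilbert spaces and pricing of American options, *Math. Methods Oper. Res.* 50 (1999).

[HS] E. Hausenblas, J. Seidler, A note on maximal inequality for stochastic convolutions, *Czechoslovak Math. J.* 51 (2001).

[Hu] Y. Hu, Generic regularity for the classical obstacle problem in dimension six, arXiv:2612.20733.

[Ki] S. Kim, Generic regularity for the classical obstacle problem in dimension five, arXiv:2611.39276.

[KS] I. Karatzas, S. Shreve, *Methods of Mathematical Finance*, Springer, 1998.

[Ku] I. Kupka, Counterexample to the Morse–Sard theorem in the case of infinite-dimensional manifolds, *Proc. Amer. Math. Soc.* 16 (1965).

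[Mo] R. Monneau, On the number of singularities for the obstacle problem in two dimensions, *J. Geom. Anal.* 13 (2003).

[MORSS] E. Mossel, R. O'Donnell, O. Regev, J. Steif, B. Sudakov, Non-interactive correlation distillation, inhomogeneous Markov chains, and the reverse Bonami–Beckner inequality, *Israel J. Math.* 154 (2006).

[Ne] E. Nelson, The free Markoff field, *J. Funct. Anal.* 12 (1973).

[PT] D. M. Pellegrino, E. V. Teixeira, Two-phase Bernoulli free boundary problems in Hilbert space, arXiv:2612.44927.

[Sc] D. G. Schaeffer, An example of generic regularity for a non-linear elliptic equation, *Arch. Rational Mech. Anal.* 57 (1974).

[Sm] S. Smale, An infinite dimensional version of Sard's theorem, *Amer. J. Math.* 87 (1965).

[ST] A. Święch, E. V. Teixeira, Regularity for obstacle problems in infinite dimensional Hilbert spaces, *Adv. Math.* 220 (2009).
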